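\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\smallskip}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\nil}{{\bf 0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\cal E}}
\newcommand{\PP}{{\cal P}}
\newcommand{\UU}{{\cal U}}
\newcommand{\TT}{{\cal T}}
\newcommand{\ZZ}{{\cal Z}}
\newcommand{\nf}{{\rm nf}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\sq}{{\cdot}}
\newcommand{\entM}{\vdash_{\rm M}}

\begin{document}

\title{A Complete Axiomatisation for\\
Bisimulation Congruence of Context-Free Behaviours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a finite inference system in the style of Milner for guarded
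recursive expressions with choice and sequential composition, that is, for
context-free processes, and prove it sound and complete for strong
bisimilarity. The processes need not be normed, and derivations carry no
assumptions. The system adds one rule to the laws of Basic Process Algebra
and Milner's unfolding axiom and unique fixed point rule. We also prove that
an addition is unavoidable. Milner's rules are complete for normed
processes, but they fail in general, even for deterministic processes.
\end{abstract}

\section{Introduction}

Milner showed in \cite{milner84} that two principles account for guarded
recursion in finite-state behaviours: a recursion may be unfolded, and a
guarded equation has only one solution. The same principles underlie the
complete axiomatisations of observational congruence \cite{milner89}, of
branching congruence \cite{glabbeek93}, and of divergence-preserving
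branching congruence \cite{LY21}. Grabmayer and Fokkink \cite{GF20} and
Grabmayer \cite{grabmayer22} proved that their versions for the Kleene star
suffice for regular expressions modulo bisimilarity. All of these results
concern processes with finitely many states.

When action prefixing is generalised to sequential composition, guarded
recursion defines the context-free processes of Basic Process Algebra (BPA).
These may have infinitely many states. Baeten, Bergstra and Klop \cite{BBK93}
proved bisimilarity decidable for the normed ones, in which termination
always remains possible. Christensen, H\"uttel and Stirling \cite{CHS95}
removed this restriction.

Complete proof methods are also known. In 1991 H\"uttel and Stirling gave a
sequent calculus for normed BPA \cite{HS98}. The finite bisimulation bases of
\cite{CHS95,BCS95} support the same kind of reasoning without normedness (see
\cite{burkart97}), and S\'enizergues \cite{senizergues05} obtained complete
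formal systems that cover pushdown processes. These methods differ in kind
from Milner's. They work over a fixed grammar or automaton, and they are
coinductive: the equations to be proved may be assumed while their
derivatives are compared. Two questions therefore arise. Are Milner's
principles, together with the laws of BPA, complete for context-free
processes? If not, can they be completed by finitely many ordinary rules,
whose premises are equations that have already been proved? As far as we
know, both have remained open.

We answer the first question negatively and the second positively. Milner's
principles are complete for normed processes (Theorem \ref{normed}), but they
cannot equate two particular deterministic processes, each bisimilar to the
same one-state process (Theorem \ref{incomplete}). One further rule makes the
system complete for all guarded expressions, open or closed (Theorem
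\ref{complete}). The rule says that, under two syntactically checkable side
conditions, a fixed point is unique \emph{in front of a continuation}.

The completeness proof takes its plan from Liu and Yu \cite{LY21}, who use
the quotient construction of \cite{GF20,LY20}. One forms the quotient of an
equation system by the semantic equivalence, and shows that a solution of the
quotient provably solves the original system. Here the quotient has
infinitely many states, so it cannot be used as it stands. We treat it as a
monoid and write equations only for a finite set of generators. The relations
between the generators then become proof obligations, and the new rule
discharges them. Our analysis of the monoid rests on known ideas: cancellation
\cite{caucal90}, prime decomposition \cite{HJM96}, and the finiteness argument
of \cite{CHS95}.

Section II fixes the syntax and semantics. Section III presents the inference
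system and shows that it is sound. Section IV finds normal forms for
bisimilarity classes. Section V carries out the quotient construction, from
which completeness is deduced in Section VI. Section VII proves incompleteness
without the new rule, and Section VIII concludes.

\section{Expressions, Bisimulation Semantics}

Fix a set of \emph{actions} $a,b,\ldots$ and an infinite set of
\emph{variables} $X,Y,\ldots$. A \emph{letter} $\ell$ is an action or a
variable. Expressions are generated by
$$E::=\nil\mid\ell\mid E+E\mid E\sq E\mid\mu X.E.$$
Here $\nil$ is deadlock, a letter is performed and then terminates, $+$ is
choice, the product is sequential composition, and $\mu$ is recursion.

The variable $X$ is \emph{guarded} in $E$ if each of its free occurrences
lies in the right operand of some product. We admit $\mu X.E$ only when $X$
is guarded in $E$, and write $\E$ for the resulting set of expressions. We
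identify expressions that differ in the names of bound variables. The set
$\E$ is closed under capture-avoiding substitution $E\{F/X\}$. Products bind
more tightly than sums and associate to the right.

A \emph{stack} is a finite sequence of expressions. Stacks are denoted by
$\alpha,\beta,\gamma,\delta$, and substitution acts on them entry by entry.
The empty stack $\eps$ stands for successful termination.

\begin{definition}{\sl
Transitions from expressions to stacks are generated by the following rules:
\begin{enumerate}
\item $\ell\ar{\ell}\eps$;
\item if $E\ar{\ell}\alpha$ then $E+F\ar{\ell}\alpha$ and
$F+E\ar{\ell}\alpha$;
\item if $E\ar{\ell}\alpha$ then $E\sq F\ar{\ell}\alpha F$;
\item if $E\{\mu X.E/X\}\ar{\ell}\alpha$ then $\mu X.E\ar{\ell}\alpha$.
\end{enumerate}
A stack moves by its first entry: $E\beta\ar{\ell}\alpha\beta$ if
$E\ar{\ell}\alpha$. For a sequence $r$ of letters, $\ar{r}$ is the
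corresponding composition of transitions.}
\end{definition}

Thus free variables are observable, as in \cite{milner84}, and here they
behave like actions. Call $N\subseteq\E$ \emph{saturated} if $H\in N$ and
$H\ar{\ell}\alpha$ imply $\alpha\in N^*$. Define the \emph{head size} by
$|\nil|=|\ell|=1$, $|E+F|=|E|+|F|$ and $|E\sq F|=|\mu X.E|=|E|+1$. By
guardedness, unfolding a recursion lowers its head size.

\begin{lemma}\label{basic}\mbox{}
\begin{enumerate}
\item An expression $E$ has finitely many transitions. If $X$ is guarded in
$E$, none is labelled $X$.
\item $\alpha\{G/X\}\ar{\ell}\gamma$ if and only if either $\ell\ne X$,
$\alpha\ar{\ell}\beta$ and $\gamma=\beta\{G/X\}$ for some $\beta$, or
$\alpha\ar{X}\beta$, $G\ar{\ell}\delta$ and $\gamma=\delta\,(\beta\{G/X\})$
for some $\beta,\delta$.
\item Every finite subset of $\E$ lies in a finite saturated set.
\end{enumerate}
\end{lemma}
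\pf Items 1) and 2) follow by induction on the head size of $E$ and of the
first entry of $\alpha$. For 3), let $\cl(E)$ consist of $E$, together with
$\cl(F)\cup\cl(G)$ if $E$ is $F+G$ or $F\sq G$, and with all $H\{E/X\}$ for
$H\in\cl(F)$ if $E$ is $\mu X.F$. By structural induction, using 1) and 2) for
recursion, $\cl(E)$ is finite and saturated. Unions of saturated sets are
saturated.\qed

\begin{definition}{\sl
A symmetric relation $R$ on stacks is a \emph{bisimulation} if, whenever
$\alpha\,R\,\beta$,
\begin{enumerate}
\item $\alpha=\eps$ if and only if $\beta=\eps$;
\item if $\alpha\ar{\ell}\alpha'$ then $\beta\ar{\ell}\beta'$ for some
$\beta'$ with $\alpha'\,R\,\beta'$.
\end{enumerate}
\emph{Bisimilarity} $\sim$ is the largest bisimulation. The \emph{norm}
$\|\alpha\|$ is the least length of an $r$ with $\alpha\ar{r}\eps$, or
$\infty$ if there is none. A stack is \emph{normed} if its norm is finite.}
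\end{definition}

Let $\sim_0$ relate all stacks. Let $\alpha\sim_{n+1}\beta$ if both or neither
are empty and their transitions match up to $\sim_n$.

\begin{lemma}\label{facts}\mbox{}
\begin{enumerate}
\item Each $\sim_n$ is an equivalence compatible with concatenation, and
$\sim$ is their intersection. If $\alpha\sim_n\beta$ and $\gamma\ne\eps$, then
$\gamma\alpha\sim_{n+1}\gamma\beta$.
\item The norm is additive, invariant under $\sim$, and zero only on $\eps$.
If $\alpha$ is unnormed then $\alpha\beta\sim\alpha$.
\item If $\alpha\sim\beta$ then $\alpha\{G/X\}\sim\beta\{G/X\}$.
\end{enumerate}
\end{lemma}
\pf Item 1) follows by induction on $n$ and finite branching. Item 2) holds
because a run of $\alpha\beta$ reaches $\beta$ only by exhausting $\alpha$. For
3), the pairs $(\delta\,(\alpha\{G/X\}),\delta\,(\beta\{G/X\}))$ with
$\alpha\sim\beta$ form a bisimulation by Lemma \ref{basic}.\qed

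The two cancellation properties below are due to Caucal \cite{caucal90} and
to Christensen, H\"uttel and Stirling \cite{CHS95}. We include the proof
because our setting has deadlock.

\begin{lemma}\label{cancel}
Suppose $\alpha\gamma\sim\beta\gamma$ holds for some normed $\gamma$, or for
infinitely many pairwise non-bisimilar $\gamma$. Then $\alpha\sim\beta$.
\end{lemma}
\pf For either hypothesis, we show that the pairs $(\alpha,\beta)$ satisfying
it form a bisimulation. If $\beta\ne\eps$, then by Lemma \ref{facts} the
equation $\gamma\sim\beta\gamma$ has no normed solution, and at most one
solution up to $\sim$. So $\alpha$ and $\beta$ are both empty or both nonempty.
If $\alpha\ar{\ell}\alpha'$, then for each $\gamma$ in question some transition
$\beta\ar{\ell}\beta'$ has $\alpha'\gamma\sim\beta'\gamma$. Under the second
hypothesis one $\beta'$ serves infinitely many $\gamma$, by finite
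branching.\qed

\begin{definition}{\sl
An expression $D$ is \emph{deterministic} if, in every sum occurring in $D$,
each summand has the form $\ell$ or $\ell\sq H$, and these leading letters
are pairwise different and not bound in $D$.}
\end{definition}

\begin{lemma}\label{det}
If $D$ is deterministic, then for each $r$ there is at most one $\alpha$ with
$D\ar{r}\alpha$.
\end{lemma}
\pf The operands of a deterministic sum or product are deterministic, and so
is the unfolding of a deterministic recursion. By induction on head size, $D$
has at most one transition for each letter, and it leads to a stack of
deterministic expressions.\qed

Normedness can also be read from the syntax. A letter is normed and $\nil$ is
not. A sum is normed when one operand is, a product when both are, and
$\mu X.E$ when $E\{\nil/X\}$ is.

\section{The Inference System and Its Soundness}

We use equational logic: reflexivity, symmetry, transitivity, replacement of
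equals under sum, product and $\mu$, and the \emph{substitution rule}, which
infers $E\{G/X\}=F\{G/X\}$ from $E=F$. To this we add:
\begin{itemize}
\item[S1] $E+F=F+E$
\item[S2] $E+(F+G)=(E+F)+G$
\item[S3] $E+E=E$
\item[S4] $E+\nil=E$
\item[P1] $(E+F)\sq G=E\sq G+F\sq G$
\item[P2] $(E\sq F)\sq G=E\sq(F\sq G)$
\item[P3] $\nil\sq E=\nil$
\item[R1] $\mu X.E=E\{\mu X.E/X\}$
\item[R2] From $F=E\{F/X\}$ infer $F=\mu X.E$.
\item[R3] From $F\sq G=D$, \ $E\{F/X\}\sq G=D$ and $F=F+F\sq G$ infer
$(\mu X.E)\sq G=D$, provided $F$ is normed and $D$ is deterministic.
\end{itemize}
All expressions must belong to $\E$, so $X$ is guarded in $E$ in R1--R3.
Derivability is written $\vdash E=F$, and derivability without R3 is written
$\entM E=F$. Thus $\entM$ consists of the usual laws of BPA with deadlock and
Milner's rules for guarded recursion.

The first two premises of R3 say that $F$ solves the equation for $X$ as long
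as $G$ comes next. This alone is not enough, since a recursive call inside $E$
may be followed by something other than $G$. The third premise turns $F$ into
a probe: whenever it can terminate, it can also continue as $G$. If $D$ is
deterministic, the two options must lead to the same behaviour.

For an example, which returns in Section VII, put
\begin{align*}
U&=\mu Z.(a\sq Z+b\sq Z+c\sq Z+d\sq Z),\\
B'&=\mu Y.(a\sq Y\sq X+b\sq Y\sq Y+c+d),\\
A&=\mu X.(a\sq X\sq X+b\sq X\sq B'+c\sq X+d),\\
B&=B'\{A/X\}.
\end{align*}
Rule R2 gives $\vdash U\sq U=U$. Hence the normed expression $F=d+U$ satisfies
$\vdash F\sq U=U$ and $\vdash F=F+F\sq U$. For any $K$ with $\vdash K\sq U=U$,
rule R3 now yields $\vdash B'\{K/X\}\sq U=U$. Taking $K=F$ and applying R3
again, we get $\vdash A\sq U=U$. Taking $K=A$, we get $\vdash B\sq U=U$.

The next lemma gives the soundness of both R2 and R3. In it and in the lemma
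after it, $\alpha_K$ abbreviates $\alpha\{K/X\}$.

\begin{lemma}\label{relative}
Let $X$ be guarded in $E$, and let $F\gamma\sim E_F\gamma$. Suppose that
$\beta_F\gamma\sim\gamma\beta_F\gamma$ whenever
$E\ar{r}\alpha\ar{X}\beta$. Then $(\mu X.E)\gamma\sim F\gamma$.
\end{lemma}
\pf Put $M=\mu X.E$. We show by induction on $n$ that
$M\gamma\sim_nF\gamma$, and that $\alpha_M\gamma\sim_n\alpha_F\gamma$ for all
$\alpha$ reachable from $E$. The case $n=0$ is trivial. Assume both claims for
$n$.

Since $E$ has no $X$-transition, the transitions of $M\gamma$ and $E_F\gamma$
lead to $\alpha_M\gamma$ and $\alpha_F\gamma$ respectively, where
$E\ar{\ell}\alpha$. Hence $M\gamma\sim_{n+1}E_F\gamma\sim F\gamma$.

Let $\alpha$ be reachable from $E$. We may assume $\alpha\ne\eps$. For
$K\in\{M,F\}$, the transitions of $\alpha_K\gamma$ are of two kinds. The first
lead to $\beta_K\gamma$, where $\alpha\ar{\ell}\beta$ and $\ell\ne X$. These
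match by the induction hypothesis. The second are the transitions of
$K\beta_K\gamma$, where $\alpha\ar{X}\beta$. These match because, by Lemma
\ref{facts},
\begin{align*}
M\beta_M\gamma&\sim_{n+1}M\beta_F\gamma\sim M\gamma\beta_F\gamma\\
&\sim_{n+1}F\gamma\beta_F\gamma\sim F\beta_F\gamma.
\end{align*}
So $\alpha_M\gamma\sim_{n+1}\alpha_F\gamma$.\qed

\begin{lemma}\label{soundR3}
Let $X$ be guarded in $E$, $F$ normed and $D$ deterministic. If
$F\sq G\sim D\sim E_F\sq G$ and $F\sim F+F\sq G$, then
$(\mu X.E)\sq G\sim D$.
\end{lemma}
\pf A product $H\sq G$ has the same transitions as the stack $HG$. So it is
enough to check the last hypothesis of Lemma \ref{relative} for $\gamma=G$.

Choose $s$ with $F\ar{s}\eps$. Then $F+F\sq G\ar{s}G$, so also
$F\ar{s}\delta$ for some $\delta\sim G$. Let $E\ar{r}\alpha\ar{X}\beta$, and
obtain $r'$ from $r$ by replacing each $X$ by $s$. By Lemma \ref{basic}, the
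sequence $r's$ leads from $E_FG$ both to $\beta_FG$ and to $\delta\beta_FG$.
Both stacks are bisimilar to the unique stack that $D$ reaches by $r's$. Thus
$\beta_FG\sim G\beta_FG$.\qed

\begin{theorem}\label{sound}
If $\vdash E=F$ then $E\sim F$.
\end{theorem}
\pf The two sides of each axiom have the same transitions up to $\sim$.
Replacement under a sum is clearly sound. Replacement under a product and the
substitution rule are sound by Lemma \ref{facts}. Rule R2 is Lemma
\ref{relative} with $\gamma=\eps$, and R3 is Lemma \ref{soundR3}. Finally, if
$E\sim F$ then $\mu X.E\sim E\{\mu X.E/X\}\sim F\{\mu X.E/X\}$, and the
soundness of R2 gives $\mu X.E\sim\mu X.F$.\qed

Neither side condition of R3 can simply be dropped. Without normedness, take
$F=G=D=\mu Y.a\sq Y$ and $E=a+a\sq X\sq b$. The premises hold, but only the
left side of the conclusion can ever perform $b$. Without determinism, take
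$F=\mu Y.(a+a\sq\nil+b\sq Y\sq c\sq\nil)$, $G=\nil$, $D=F\sq\nil$ and
$E=a\sq\nil+b\sq X\sq c\sq\nil$. The premises hold, but only the right side of
the conclusion can ever perform $c$.

\section{Standard Sums and Normal Words}

Inside an equation, a nonempty stack denotes the product of its entries. In
particular $\ell\alpha$ denotes $\ell$ when $\alpha=\eps$. We write $\sum$ for
finite sums, the empty sum being $\nil$. Axioms S1--S4 and P1--P3 will mostly
be used silently.

\begin{lemma}\label{standard}
$\entM E=\sum\{\ell\alpha\mid E\ar{\ell}\alpha\}$ for all $E\in\E$.
\end{lemma}
\pf By induction on head size, using S1--S4 for a sum, P1--P3 for a product,
and R1 for a recursion.\qed

For this section and the next, fix a finite saturated set $N$. A \emph{class}
is an element of the monoid $N^*/{\sim}$. We write $[\alpha]$ for the class of
$\alpha$, and $1$ for $[\eps]$. Norms and transitions pass to classes. Each
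class has finitely many transitions. For $x\ne1$, the transitions of $xy$ are
exactly $xy\ar{\ell}x'y$ with $x\ar{\ell}x'$. If $x$ is unnormed then $xy=x$.

\begin{definition}{\sl
A \emph{prime} is a normed class other than $1$ that is not a product of two
classes other than $1$. The set of primes is $\PP$. A \emph{collision} is a
tuple $(p,x,q,y)$ of classes with $p,q\in\PP$, $px=qy$ and $(p,x)\ne(q,y)$.
Its \emph{value} is $px$.}
\end{definition}

Every prime is the class of a member of $N$, so $\PP$ is finite. By induction
on the norm, every normed class is a product of primes. The following lemma
recasts the finiteness argument of \cite{CHS95} in terms of primes.

\begin{lemma}\label{collisions}
There are finitely many collisions, and their values are unnormed.
\end{lemma}
\pf Let $(p,x,q,y)$ be a collision. By symmetry assume $\|p\|\le\|q\|$. Fix a
shortest $r$ with $p\ar{r}1$. Then $qy=px\ar{r}x$. Since $q$ cannot terminate
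before the end of $r$, we have $x=zy$ for one of the finitely many $z$ with
$q\ar{r}z$. Thus $pzy=qy$.

If $pz=q$, then $z=1$ because $q$ is prime, and so $(p,x)=(q,y)$. Hence
$pz\ne q$. By Lemma \ref{cancel}, $y$ is unnormed, and there are only finitely
many such $y$ for given $p,q,z$. Finally $z$ and $y$ determine $x$.\qed

Call $x$ a \emph{tail} of $y$ if $y=px$ for some prime $p$. A class that is not
the value of a collision has at most one tail. So every class has finitely
many tails. Tails of unnormed classes are unnormed.

\begin{lemma}\label{core}
There is a finite set $\UU$ of unnormed classes that is closed under tails and
contains the values of all collisions and the classes of all unnormed members
of $N$.
\end{lemma}
\pf Let $\UU_0$ be the finite set of classes that $\UU$ must contain by the
last two requirements. Cutting a stack after its first unnormed entry shows
that every unnormed class can be written as $p_1\cdots p_kz$, with $p_i\in\PP$
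and $z\in\UU_0$. Write each tail of each member of $\UU_0$ in one such way, and
add to $\UU_0$ all the classes $p_j\cdots p_kz$ with $1\le j\le k$.

The resulting set $\UU$ is finite and contains the tails of the members of
$\UU_0$. A member $p_j\cdots p_kz$ outside $\UU_0$ has the single tail
$p_{j+1}\cdots p_kz$, which is in $\UU$.\qed

Fix such a set $\UU$, and call the members of $\PP\cup\UU$ \emph{generators}.
Every class is a product of generators.

\begin{definition}{\sl
A word of generators is \emph{normal} if it consists of primes only, or has the
form $p_1\cdots p_ku$, where $p_i\in\PP$, $u\in\UU$, and either $k=0$ or the
class $p_ku$ is not in $\UU$.}
\end{definition}

\begin{theorem}\label{normalform}
Every class $x$ is the product of exactly one normal word $\nf(x)$. Any word
of generators with product $x$ can be turned into $\nf(x)$ by steps of two
kinds:
\begin{enumerate}
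\item replace adjacent generators $u,g$ with $u\in\UU$ by $u$;
\item replace adjacent generators $p\in\PP$, $u\in\UU$ by their product, if
that product is in $\UU$.
\end{enumerate}
\end{theorem}
\pf Both steps shorten the word and preserve its product. A word to which
neither applies is normal. It remains to prove uniqueness, which we do by
induction on the length of one of the words.

Only the empty word has product $1$. Since $\UU$ is closed under tails and has
no normed members, a normal word with product $u\in\UU$ is the one-letter word
$u$. Two normal words with any other common product both begin with a prime.
That product is not the value of a collision, so the two primes agree and the
remaining words have equal products. These words are normal, and the induction
hypothesis applies.\qed

For a word $w$ of generators, $\nf(w)$ denotes the normal word of its product.

\section{Quotient of a Context-Free Equation System}

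\begin{definition}{\sl
A \emph{guarded system} is a finite set of equations
$\{X_i=E_i\mid1\le i\le n\}$, where the \emph{unknowns} $X_i$ are distinct
variables, each guarded in every $E_j$. A \emph{solution} is a family
$\vec K=(K_1,\ldots,K_n)$ with $\vdash K_i=E_i\{\vec K/\vec X\}$ for all $i$.}
\end{definition}

The next theorem is proved by Milner's elimination argument \cite{milner84}.
We recall the argument because we shall reuse it.

\begin{theorem}\label{unique}
Every guarded system has a solution, and any two solutions are provably equal
in each component. This also holds with $\entM$ in place of $\vdash$.
\end{theorem}
\pf We use induction on $n$, the case $n=0$ being trivial. Put
$M=\mu X_n.E_n$. The \emph{reduced system} $\{X_i=E_i\{M/X_n\}\mid i<n\}$ is
guarded. Write $\vec X'$ for its unknowns. By R1, a solution $\vec K'$ of the
reduced system extends to a solution of the given one by
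$K_n=M\{\vec K'/\vec X'\}$. Conversely, if $(\vec K',K_n)$ solves the given
system, then R2 yields $\vdash K_n=M\{\vec K'/\vec X'\}$, so $\vec K'$ solves
the reduced system.\qed

We call the solution built in this proof \emph{canonical}. Each sum occurring
in it arises from a sum in some $E_i$ by substituting for unknowns.

Elimination also extends R3 to systems. The result resembles Hoare's rule for
recursive procedures \cite{hoare71}, but no assumption enters a derivation.

\begin{lemma}\label{fitting}
Let $\{X_i=E_i\mid1\le i\le n\}$ be a guarded system. For each $i$, let
$F_i,G_i,D_i$ be expressions with $F_i$ normed, $D_i$ deterministic and
$\vdash F_i=F_i+F_i\sq G_i$. Say that $K$ \emph{fits} $i$ if
$\vdash K\sq G_i=D_i$. Suppose that for every $i$
\begin{enumerate}
\item $F_i$ fits $i$;
\item $E_i\{\vec K/\vec X\}$ fits $i$ whenever $K_j$ fits $j$ for all $j$.
\end{enumerate}
Then the system has a solution in which each $K_i$ fits $i$.
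\end{lemma}
\pf We use induction on $n$, with the notation of the previous proof. Let
$\vec K'$ be any family in which $K_j$ fits $j$ for all $j<n$. By 1) and 2),
$E_n\{\vec K'/\vec X',F_n/X_n\}$ fits $n$. Rule R3, applied with
$F_n,G_n,D_n$, shows that $M\{\vec K'/\vec X'\}$ fits $n$. By 2) again,
$E_i\{M/X_n\}\{\vec K'/\vec X'\}$ fits $i$ for $i<n$.

So the reduced system satisfies the hypotheses, and has a fitting solution
$\vec K'$. Its extension by $M\{\vec K'/\vec X'\}$ is a fitting solution of the
given system.\qed

For a family $(K_g)$ and a word $w=g_1\cdots g_k$ of indices, $K_w$ denotes
the stack $K_{g_1}\cdots K_{g_k}$. Unknowns are always chosen fresh.

\begin{definition}{\sl
The \emph{standard system} of $N$ is
$$X_H=\sum\{\ell X_\alpha\mid H\ar{\ell}\alpha\}\qquad(H\in N).$$
Its \emph{quotient system} is
$$Z_g=\sum\{\ell Z_{\nf(x)}\mid g\ar{\ell}x\}\qquad(g\in\PP\cup\UU).$$}
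\end{definition}

Both systems are guarded. The main step is to show that a solution of the
quotient system provably obeys the relations of the monoid.

\begin{proposition}\label{relations}
The quotient system has a solution $(C_g)$ such that $\vdash C_w=C_{\nf(w)}$
for every nonempty word $w$ of generators.
\end{proposition}
\pf Let $\TT$ be the set of pairs $(p,u)\in\PP\times\UU$ with $pu\in\UU$. In
this proof, a subscript $pu$ with $(p,u)\in\TT$ denotes that single generator.
By Theorem \ref{normalform} it suffices to find a solution with
\begin{align}
&\vdash C_u\sq C_g=C_u&&(u\in\UU,\ g\in\PP\cup\UU),\label{goal1}\\
&\vdash C_p\sq C_u=C_{pu}&&((p,u)\in\TT).\label{goal2}
\end{align}
We first prove such equations for a deterministic version of the system, in
which R3 is available, and then apply the substitution rule.

\smallskip\noindent\emph{Step 1: a deterministic system.}
A \emph{move} $m$ of a prime $p$ is a transition $p\ar{\ell_m}x_m$. A
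\emph{move} $m$ of $v\in\UU$ is a transition $v\ar{\ell_m}x_m$ together with a
choice, for every $t=(p,u)\in\TT$ with $pu=v$, of a class $f_m(t)$ such that
$$p\ar{\ell_m}f_m(t)\quad\mbox{and}\quad f_m(t)\,u=x_m.$$
There are finitely many moves. Since the transitions of $pu$ are those of $p$
followed by $u$, we have:
\begin{enumerate}
\item[(a)] every transition of a generator belongs to one of its moves;
\item[(b)] if $t=(p,u)\in\TT$ and $p\ar{\ell}y$, then $\ell=\ell_m$ and
$y=f_m(t)$ for some move $m$ of $pu$.
\end{enumerate}
Take a fresh variable $W_m$ for each move, and let $(D_g)$ be the canonical
solution of
$$Z_g=\sum\{W_mZ_{\nf(x_m)}\mid m\mbox{ a move of }g\}.$$
Each $D_g$ is deterministic. For a prime $p$, the expression $D_p$ is normed.
This follows from soundness by induction on $\|p\|$, since $p$ has a move with
$\|x_m\|<\|p\|$.

For a move $m$ of $u\in\UU$, the class $x_m$ is unnormed. So $\nf(x_m)$ is a
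word $w_m$ of primes followed by some $u_m\in\UU$. For any expression $H$, the
guarded system $Y_u=\sum_mW_mD_{w_m}Y_{u_m}$ $(u\in\UU)$ is solved both by
$(D_u)$ and by $(D_u\sq H)$. Hence
\begin{equation}\label{absorb}
\vdash D_u\sq H=D_u.
\end{equation}

\smallskip\noindent\emph{Step 2: recording continuations.}
For a normal word $w$ and $u\in\UU$, define a word $w^u$ of generators and
pairs. If $w=w'p$ with $(p,u)\in\TT$, then $w^u$ is $(w')^{pu}$ followed by
the pair $(p,u)$. Otherwise $w^u=w$. (Reading a stack from the right with a
finite memory is also the method of \cite{jancar17}, for branching
bisimilarity.) Given expressions $K_t$, let $w^u[K]$ be the stack obtained
from $w^u$ by replacing each pair $t$ by $K_t$ and each generator $g$ by $D_g$.

Say that an expression $H$ \emph{fits} $(p,u)\in\TT$ if
$\vdash H\sq D_u=D_{pu}$. If $K_t$ fits $t$ for each pair $t$ in $w^u$, then
\begin{equation}\label{typed}
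\vdash w^u[K]\,D_u=D_{\nf(wu)}.
\end{equation}
We prove this by induction on the length of $w$. If $w=w'p$ with
$(p,u)\in\TT$, replace $K_{(p,u)}\sq D_u$ by $D_{pu}$ and apply the induction
hypothesis to $w'$ and $pu$. If $w$ ends in a member of $\UU$, use
(\ref{absorb}). In the remaining cases $wu$ is already normal.

Consider the guarded system with one equation $Y_t=E_t$ for each
$t=(p,u)\in\TT$, where
$$E_t=\sum\{W_m\,\nf(f_m(t))^u[Y]\mid m\mbox{ a move of }pu\}.$$
If every $K_t$ fits $t$, then (\ref{typed}) gives
$$\vdash E_t\{\vec K/\vec Y\}\sq D_u=\sum_mW_mD_{\nf(x_m)}=D_{pu}.$$
This is hypothesis 2) of Lemma \ref{fitting}.

\smallskip\noindent\emph{Step 3: the probes.}
We define a normed expression $F_t$ that fits $t=(p,u)$, by induction on
$\|p\|$. By (b), there is a move $m$ of $pu$ with $\|f_m(t)\|<\|p\|$. The word
$\nf(f_m(t))$ consists of primes of norm less than $\|p\|$, so we may put
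$$F_t=W_m\,\nf(f_m(t))^u[F]+D_{pu}.$$
The first summand is normed, and hence so is $F_t$. By (\ref{absorb}),
(\ref{typed}) and S3,
$$\vdash F_t\sq D_u=W_mD_{\nf(x_m)}+D_{pu}=D_{pu}.$$
Consequently $\vdash F_t+F_t\sq D_u=F_t+D_{pu}=F_t$. Lemma \ref{fitting} now
supplies a solution $(K_t)$ of $\{Y_t=E_t\mid t\in\TT\}$ with
\begin{equation}\label{fit}
\vdash K_{(p,u)}\sq D_u=D_{pu}.
\end{equation}

\smallskip\noindent\emph{Step 4: restoring the letters.}
Let $\theta$ substitute $\ell_m$ for each $W_m$, and put $C_g=D_g\theta$. By
the substitution rule, (a) and S3, the family $(C_g)$ solves the quotient
system. Applying $\theta$ to (\ref{absorb}) with $H=D_g$ gives (\ref{goal1}).

The family $(K_t\theta)$ solves $\{Y_t=E_t\theta\mid t\in\TT\}$. So does the
family that assigns $C_p$ to each pair $(p,u)$. Indeed, under this assignment
$E_t\theta$ becomes $\sum_m\ell_mC_{\nf(f_m(t))}$, and by (b) and S3 this
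equals $\sum\{\ell C_{\nf(y)}\mid p\ar{\ell}y\}$, which equals $C_p$. By
Theorem \ref{unique}, $\vdash K_{(p,u)}\theta=C_p$. Applying $\theta$ to
(\ref{fit}) gives (\ref{goal2}).\qed

\begin{theorem}\label{quotient}(Quotienting)
The standard system of $N$ has a solution $(\widehat H)_{H\in N}$ that assigns
the same expression to bisimilar members of $N$.
\end{theorem}
\pf Take $(C_g)$ from Proposition \ref{relations}, and let $\widehat H$ be the
product $C_{\nf([H])}$. This depends only on $[H]$. The word $\nf([H])$ is
nonempty, so write it as $gw$ with $g$ a generator. Then
\begin{align*}
\vdash\widehat H&=\sum\{\ell C_{\nf(x)}C_w\mid g\ar{\ell}x\}\\
&=\sum\{\ell C_{\nf(y)}\mid[H]\ar{\ell}y\}\\
&=\sum\{\ell\widehat H_1\cdots\widehat H_k\mid H\ar{\ell}H_1\cdots H_k\}.
\end{align*}
The first line uses the equation for $g$ and P1--P3. The second uses
Proposition \ref{relations} and the fact that the transitions of $[H]$ are
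those of $g$ followed by $w$. The third uses Proposition \ref{relations} for
the words $\nf([H_1])\cdots\nf([H_k])$, together with S3.\qed

\section{The Completeness Proof}

\begin{theorem}\label{complete}
For all $E,F\in\E$, we have $E\sim F$ if and only if $\vdash E=F$.
\end{theorem}
\pf One direction is Theorem \ref{sound}. For the other, let $N$ be the least
saturated set containing $E$ and $F$. It is finite by Lemma \ref{basic}. By
Lemma \ref{standard}, the family $(H)_{H\in N}$ solves the standard system of
$N$. Theorem \ref{quotient} gives another solution, in which $\widehat E$ and
$\widehat F$ are the same expression. By Theorem \ref{unique},
$\vdash E=\widehat E$ and $\vdash F=\widehat F$.\qed

The proof also shows when Milner's rules are enough.

\begin{theorem}\label{normed}
Suppose every stack reachable from $E$ or $F$ is normed. If $E\sim F$ then
$\entM E=F$.
\end{theorem}
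\pf Every entry of a normed stack can be brought to the front. So the entries
of the reachable stacks form a saturated set, and all members of the set $N$
above are normed. Then $\UU$ and $\TT$ are empty. Rule R3 was used only to
solve the system indexed by $\TT$, so the whole argument goes through for
$\entM$.\qed

\section{Incompleteness of Milner's Rules}

Recall $A$, $B$ and $U$ from Section III. They satisfy
\begin{align*}
A&\sim a\sq A\sq A+b\sq A\sq B+c\sq A+d,\\
B&\sim a\sq B\sq A+b\sq B\sq B+c+d,
\end{align*}
and $A\sq U\sim U\sim B\sq U$. We shall construct an equivalence that validates
$\entM$ and separates $A\sq U$ from $B\sq U$. The idea is that $a$ and $b$
insert arbitrary data \emph{below} the first entry of a stack. If the data are
chosen well, a single use of unique solutions cannot erase all of them, and the
first entry survives.

In this section a \emph{word} is a stack in $\{A,B\}^*$. Words are denoted by
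$w,x,y,z$, and $|w|$ is the length of $w$. Two words are \emph{comparable} if
one is a prefix of the other. Let $\Sigma=\{a,b,c,d\}$. For $T\in\{A,B\}$ put
\begin{gather*}
(Tw)/a=TAw,\quad(Tw)/b=TBw,\quad(Tw)/d=w,\\
(Aw)/c=Aw,\quad(Bw)/c=w.
\end{gather*}
Iteration defines $w/r$ for $r\in\Sigma^*$, unless a proper prefix of $r$
already leads to $\eps$. In particular $w/r$ is defined if $|r|\le|w|$. When it
is defined, $(wy)/r=(w/r)y$.

A stack bisimilar to a nonempty word $w$ can perform exactly the letters in
$\Sigma$, and each of its $\ell$-successors is bisimilar to $w/\ell$. Different
words are not bisimilar. Indeed $\|w\|=|w|$, and if two words of equal length
first differ at position $i$, then $d^{i-1}c$ takes them to words of different
lengths.

\begin{definition}\label{separating}{\sl
Let $\approx$ be an equivalence on stacks. A stack $\alpha$ \emph{starts with}
the word $w$ if $\alpha\approx\gamma\beta$ for some $\beta$ and some $\gamma$
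that is bisimilar to a word with prefix $w$. The equivalence is
\emph{separating} if
\begin{enumerate}
\item it is a bisimulation and is compatible with concatenation;
\item $\alpha\beta\approx\alpha$ whenever $\alpha$ is unnormed;
\item any two words with which one stack starts are comparable.
\end{enumerate}}
\end{definition}

Condition 1) has the following consequences, which we use without further
mention. A stack that starts with a nonempty word can perform exactly the
letters in $\Sigma$. If $\alpha$ starts with $w$, $\alpha\ar{r}\alpha'$, and
$w/r$ is defined, then $\alpha'$ starts with $w/r$. For the latter, note that
in the matching run of $\gamma\beta$, the stack $\gamma$ is not exhausted
before the end of $r$.

\begin{lemma}\label{maximal}
There is a maximal separating equivalence.
\end{lemma}
\pf Relate two stacks if they become equal when everything after the first
unnormed entry is deleted. This equivalence satisfies 1) and 2). For 3), let
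$\gamma\beta$ and $\gamma'\beta'$ be related, where $\gamma\sim w$ and
$\gamma'\sim w'$. As $\gamma$ and $\gamma'$ are normed, one is a prefix of the
other, say $\gamma'=\gamma\delta$. The sequence $d^{|w|}$ leads from $\gamma'$
to $\delta$, so $\delta$ is bisimilar to a word $y$. Then $w'\sim wy$, and
therefore $w'=wy$.

The union of a chain of separating equivalences is separating, so Zorn's lemma
applies.\qed

\begin{lemma}\label{transparent}
Let $\approx$ be separating. Call a stack $\gamma$ \emph{transparent for} $w$
if, for every word $y$, there is a stack $\beta_y$ such that $\gamma\beta_y$
starts with $wy$. A stack that is transparent for some word is bisimilar to a
word.
\end{lemma}
\pf Let $\gamma$ be transparent for $w$. It is then transparent for every
extension of $w$. It is normed, since otherwise it would start with both $wA$
and $wB$ by condition 2). If $\gamma\ar{r}\gamma'$, then $r\in\Sigma^*$ and
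$\gamma'$ is transparent for $(wy)/r$ whenever $|y|\ge|r|$. So all stacks
reachable from $\gamma$ are normed, and the nonempty ones can perform exactly
the letters in $\Sigma$.

Fix $s$ with $\gamma\ar{s}\eps$, extend $w$ so that $|w|\ge|s|$, and put
$x=w/s$. We claim that
\begin{equation}\label{exit}
(wy)/r=xy\quad\mbox{if }\gamma\ar{r}\eps\mbox{ and }|y|\ge|r|.
\end{equation}
For every word $z$, the stack $\beta_{yz}$ starts with both $((wy)/r)z$ and
$xyz$, so these words are comparable. Taking $z=\eps$ shows that the two sides
of (\ref{exit}) are comparable. If one were a proper prefix of the other, one
of the choices $z=A$ and $z=B$ would give incomparable words. This proves
(\ref{exit}).

Next suppose $\gamma\ar{r}\gamma'\ne\eps$ and $w/r=\eps$. Then
$\gamma'\ar{dr'}\eps$ for some $r'$, and (\ref{exit}) gives $y/(dr')=xy$ for
all long enough $y$. This is impossible, because only the right side depends
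on the first entry of $y$. By induction on $r$ it follows that, whenever
$\gamma\ar{r}\gamma'$, the word $w/r$ is defined, and it is nonempty if
$\gamma'\ne\eps$. If $\gamma'=\eps$, it equals $x$ by (\ref{exit}).

Hence the pairs $(\gamma'x,\delta)$ with $\gamma\ar{r}\gamma'$ and
$\delta\sim w/r$, together with their converses and $\sim$, form a
bisimulation. So $\gamma x\sim w$. Moreover, if $\gamma$ keeps performing $d$,
it must reach $\eps$ after some $k\le|w|$ steps. Thus $x=w/d^k$, so $w=w'x$ for
a word $w'$. Lemma \ref{cancel} gives $\gamma\sim w'$.\qed

We now describe unique solutions in terms of transitions. A \emph{grammar} is
a finite set $\ZZ$ of new symbols with finitely many rules $Z\ar{\ell}\xi$,
where $Z\in\ZZ$ and $\xi\in(\ZZ\cup\E)^*$. Sequences in $(\ZZ\cup\E)^*$ move by
their first symbol, as stacks do.

Let $\sigma$ map $\ZZ$ to nonempty stacks, and extend it to a homomorphism on
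$(\ZZ\cup\E)^*$ that fixes every expression. We call $\sigma$ a \emph{model}
of the grammar if, for each $Z$ and $\ell$, the $\ell$-successors of
$\sigma(Z)$ are, up to $\approx$, exactly the stacks $\sigma(\xi)$ with
$Z\ar{\ell}\xi$. By compatibility with concatenation, the same then holds for
every sequence in place of $Z$.

\begin{lemma}\label{extension}
Let $\approx$ be separating, and let $\sigma_0,\sigma_1$ be models of one
grammar. Then some separating equivalence contains $\approx$ and all pairs
$(\sigma_0(Z),\sigma_1(Z))$.
\end{lemma}
\pf Call a pair $(\sigma_i(\xi),\sigma_{1-i}(\xi))$, with $i\in\{0,1\}$, a
\emph{link over} $\xi$. Let $\approx'$ be the transitive closure of the union
of $\approx$ with the set of links. It is an equivalence, is compatible with
concatenation, and satisfies condition 2).

A transition at one end of a link over $\xi$ comes from a transition
$\xi\ar{\ell}\xi'$, and is matched at the other end, up to $\approx$, by the
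link over $\xi'$. So a chain of links and $\approx$-steps can be carried along
any transition of its first stack, \emph{without changing the number of
links}. Also, $\eps$ is linked only to itself. Hence $\approx'$ is a
bisimulation, and in particular $\sigma_0(\xi)\sim\sigma_1(\xi)$ for all $\xi$.

From here on, ``starts with'' refers to $\approx$. Suppose $\approx'$ violates
condition 3). Then two $\approx'$-related stacks start with incomparable
words. Removing the common prefix of these words by $d$-transitions, we obtain
$\alpha\approx'\alpha'$, where $\alpha$ starts with $A$ and $\alpha'$ starts
with $B$. Take a chain from $\alpha$ to $\alpha'$, with links over
$\xi_1,\ldots,\xi_n$. By Lemma \ref{basic}, there is a finite set
$L\subseteq\ZZ\cup\E$ such that every sequence reachable from some $\xi_j$ lies
in $L^*$. Let $O$ be the finite set of those stacks $\sigma_i(Z)$, with
$Z\in L$ and $i\in\{0,1\}$, that are not bisimilar to any word.

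By Lemma \ref{transparent}, for $\gamma\in O$, every word has an extension
with which no stack $\gamma\beta$ starts. Further extensions keep this
property. Treating the finitely many pairs $(\gamma,k)$ in turn, we can thus
extend any word $w$ to a word $w^+$ such that
\begin{quote}
for $\gamma\in O$ and $0\le k<|w|$, no stack $\gamma\beta$ starts with
$w^+/d^k$.
\end{quote}

\emph{Claim.} If $\xi\in L^*$ and $\sigma_i(\xi)$ starts with $w^+$, then
$\sigma_{1-i}(\xi)$ starts with $w$.

Write $\xi=\eta\zeta$, where $\eta$ is the longest prefix all of whose symbols
have images bisimilar to words. Then $\sigma_0(\eta)\sim\sigma_1(\eta)\sim x$
for a word $x$. Both $\sigma_0(\xi)$ and $\sigma_1(\xi)$ start with $x$, so $x$
is comparable with $w^+$. If $|x|\ge|w|$, the claim follows. Otherwise
$d^{|x|}$ leads from $\sigma_i(\xi)$ to $\sigma_i(\zeta)$, which therefore
starts with the nonempty word $w^+/d^{|x|}$. So $\zeta$ is nonempty, and
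$\sigma_i(\zeta)=\gamma\beta$ for some $\gamma\in O$. This contradicts the
choice of $w^+$ and proves the claim.

Put $w_0=A$ and $w_{j+1}=w_j^+$, and write $w_n=Ay$. Let $r\in\{a,b\}^*$ spell
$y$ backwards, with $a$ for $A$ and $b$ for $B$. Then $A/r=Ay$ and $B/r=By$.
Carry the chain from $\alpha$ to $\alpha'$ along $r$. The new chain has $n$
links, all over sequences in $L^*$. Its first stack starts with $w_n$, and its
last stack starts with $By$. By $n$ applications of the claim, the last stack
also starts with $A$. This contradicts condition 3) for $\approx$.\qed

\begin{lemma}\label{validates}
Let $\approx$ be a maximal separating equivalence. If $\entM E=F$ then
$E\approx F$.
\end{lemma}
\pf By maximality and Lemma \ref{extension}, any two models of a grammar agree
up to $\approx$. We draw two consequences.

First, two nonempty stacks with the same transitions up to $\approx$ are
related. Indeed, each gives a model of the one-symbol grammar whose rules are
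the transitions of the first stack. Thus the product $E\sq F$ is related to the
stack $EF$. It follows that $\approx$ is preserved by sums and products, and
relates the two sides of every instance of S1--S4, P1--P3 and R1.

Second, let $X$ be guarded in $E$, and let $K_i\approx E\{K_i/X\}$ for $i=0,1$.
We show $K_0\approx K_1$. Take a finite saturated set $N$ containing $E$. Form
the grammar with a symbol $Z_H$ for each $H\in N$ and the rules
\begin{align*}
&Z_H\ar{\ell}Z_\alpha&&\mbox{if }H\ar{\ell}\alpha\mbox{ and }\ell\ne X,\\
&Z_H\ar{\ell}Z_\beta Z_\alpha&&\mbox{if }H\ar{X}\alpha\mbox{ and }E\ar{\ell}\beta.
\end{align*}
Up to $\approx$, the $\ell$-successors of $K_i$ are the stacks $\beta\{K_i/X\}$
with $E\ar{\ell}\beta$. So by Lemma \ref{basic}, $\sigma_i(Z_H)=H\{K_i/X\}$
defines a model. Hence $K_0\approx E\{K_0/X\}\approx E\{K_1/X\}\approx K_1$.

We now show, by induction on derivations, that $\entM E=F$ implies
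$E\rho\approx F\rho$ for every substitution $\rho$. The first consequence
covers the axioms and replacement under sums and products. The substitution
rule is covered by the quantification over $\rho$, and R2 by the second
consequence together with R1. For replacement under $\mu X$, choose $X$ fresh
for $\rho$ and put $K=(\mu X.E)\rho$. By R1 and the induction hypothesis,
$K\approx(E\rho)\{K/X\}\approx(F\rho)\{K/X\}$. The second consequence gives
$K\approx(\mu X.F)\rho$.\qed

\begin{theorem}\label{incomplete}
The closed deterministic expressions $A\sq U$ and $B\sq U$ are bisimilar, but
$\not\entM A\sq U=B\sq U$.
\end{theorem}
\pf Bisimilarity follows from the derivation in Section III and Theorem
\ref{sound}. Take a maximal separating equivalence $\approx$. The expressions
$A\sq U$ and $B\sq U$ are related to the stacks $AU$ and $BU$, so they start
with the incomparable words $A$ and $B$. Hence $A\sq U\not\approx B\sq U$, and
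Lemma \ref{validates} applies.\qed

By Theorem \ref{unique}, uniqueness of solutions for all finite guarded systems
is derivable in $\entM$. So this stronger-looking principle, the recursive
specification principle of process algebra for finite specifications, is
incomplete too. The counterexample holds whatever auxiliary expressions a
derivation uses, including nondeterministic and unnormed ones.

\section{Conclusion and Future Work}

Milner's rules axiomatise bisimilarity of normed context-free processes, fail
for arbitrary ones, and become complete after adding R3. The quotient
construction locates the difficulty. In the monoid of behaviours, unique
solutions suffice for the factorisation into primes and for absorption by
unnormed processes. What remains is a finite table of relations $pu=v$ with
$u$ and $v$ unnormed, and only these call for the new rule.

Several questions are left open. We do not know whether some finite complete
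system has guardedness as its only side condition. Our language excludes the
empty process and unguarded recursion. The former would be needed for a direct
application to context-free session types \cite{TV16}. Finally, it is natural
to look for systems of this kind for basic parallel processes and for pushdown
processes, where a different finite description of the quotient will be needed.

\begin{thebibliography}{99}

\bibitem{BBK93}
J.~C.~M. Baeten, J.~A. Bergstra, and J.~W. Klop, ``Decidability of
bisimulation equivalence for processes generating context-free languages,''
\emph{J. ACM}, vol.~40, no.~3, 1993.

\bibitem{burkart97}
O.~Burkart, \emph{Automatic Verification of Sequential Infinite-State
Processes}, LNCS 1354. Springer, 1997.

\bibitem{BCS95}
O.~Burkart, D.~Caucal, and B.~Steffen, ``An elementary bisimulation decision
procedure for arbitrary context-free processes,'' in \emph{Proc. MFCS}, 1995.

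\bibitem{caucal90}
D.~Caucal, ``Graphes canoniques de graphes alg\'ebriques,'' \emph{RAIRO Theor.
Inform. Appl.}, vol.~24, no.~4, 1990.

\bibitem{CHS95}
S.~Christensen, H.~H\"uttel, and C.~Stirling, ``Bisimulation equivalence is
decidable for all context-free processes,'' \emph{Inform. Comput.}, vol.~121,
no.~2, 1995.

\bibitem{glabbeek93}
R.~J. van Glabbeek, ``A complete axiomatization for branching bisimulation
congruence of finite-state behaviours,'' in \emph{Proc. MFCS}, 1993.

\bibitem{grabmayer22}
C.~Grabmayer, ``Milner's proof system for regular expressions modulo
bisimilarity is complete,'' in \emph{Proc. LICS}, 2022. arXiv:2209.12188.

\bibitem{GF20}
C.~Grabmayer and W.~Fokkink, ``A complete proof system for 1-free regular
expressions modulo bisimilarity,'' in \emph{Proc. LICS}, 2020.
arXiv:2004.12740.

\bibitem{HJM96}
Y.~Hirshfeld, M.~Jerrum, and F.~Moller, ``A polynomial algorithm for deciding
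bisimilarity of normed context-free processes,'' \emph{Theoret. Comput. Sci.},
vol.~158, 1996.

\bibitem{hoare71}
C.~A.~R. Hoare, ``Procedures and parameters: an axiomatic approach,'' in
\emph{Symposium on Semantics of Algorithmic Languages}, Lecture Notes in
Mathematics 188. Springer, 1971.

\bibitem{HS98}
H.~H\"uttel and C.~Stirling, ``Actions speak louder than words: proving
bisimilarity for context-free processes,'' \emph{J. Logic Comput.}, vol.~8,
no.~4, 1998. Preliminary version in \emph{Proc. LICS}, 1991.

\bibitem{jancar17}
P.~Jan\v{c}ar, ``Branching bisimilarity of normed BPA processes as a rational
monoid,'' \emph{Log. Methods Comput. Sci.}, vol.~13, no.~4, 2017.

\bibitem{LY20}
X.~Liu and T.~Yu, ``Canonical solutions to recursive equations and
completeness of equational axiomatisations,'' in \emph{Proc. CONCUR}, 2020.

\bibitem{LY21}
X.~Liu and T.~Yu, ``A complete axiomatisation for divergence preserving
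branching congruence of finite-state behaviours,'' in \emph{Proc. LICS}, 2021.

\bibitem{milner84}
R.~Milner, ``A complete inference system for a class of regular behaviours,''
\emph{J. Comput. System Sci.}, vol.~28, no.~3, 1984.

\bibitem{milner89}
R.~Milner, ``A complete axiomatisation for observational congruence of
finite-state behaviours,'' \emph{Inform. Comput.}, vol.~81, no.~2, 1989.

\bibitem{senizergues05}
G.~S\'enizergues, ``The bisimulation problem for equational graphs of finite
out-degree,'' \emph{SIAM J. Comput.}, vol.~34, no.~5, 2005.

\bibitem{TV16}
P.~Thiemann and V.~T. Vasconcelos, ``Context-free session types,'' in
\emph{Proc. ICFP}, 2016.

\end{thebibliography}

\end{document}
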